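\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\cO}{\mathbf{O}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

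\title{Hodge numbers of Hitchin quotients of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hitchin representation of a closed surface group and a balanced ideal in the Bruhat order determine a compact complex manifold, the quotient of a domain of discontinuity in a complex flag variety. We compute all Hodge numbers of these manifolds, for every simple group, flag variety, ideal and Hitchin representation. The answer depends only on the genus and on how the simple reflections move elements into and out of the ideal. We also show that the Fr\"olicher spectral sequence degenerates at $E_2$, and we determine when it degenerates at $E_1$. The proof spreads Kempf's Grothendieck--Cousin complex along the limit curve, where an exact functor on category $\cO$ turns Verma modules into transfer operators. By total positivity, only the zero weight and the negative simple roots contribute. In these weights the complex splits into elementary pieces.
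\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A basic problem in complex geometry is to find the Hodge numbers $h^{p,q}(M)=\dim H^q(M,\Omega^p_M)$ of a compact complex manifold $M$. In the absence of a K\"ahler metric they need not add up to the Betti numbers, and there is no general method for computing them. Many non-K\"ahler manifolds come from discrete groups. A cocompact Fuchsian group acts on the Riemann sphere, and the complement of its limit circle covers a pair of Riemann surfaces. Guichard--Wienhard \cite{GW} and Kapovich--Leeb--Porti \cite{KLP} extended this construction to Anosov representations in a complex simple group $G$, and in particular to Hitchin representations. The sphere becomes a flag variety $X=G/P$, the circle becomes a circle $\Lambda$ of unions of Schubert varieties, and the quotient of $X\setminus\Lambda$ is a compact complex manifold $M$.

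The complex geometry of these manifolds was first studied by Dumas and Sanders \cite{DS1,DS2}. They computed the homology of $M$. Assuming that $\Lambda$ has small Hausdorff dimension, they showed that $M$ is not K\"ahler and found its Picard group and first order deformations. They also asked for the cohomology of holomorphic line bundles on $M$, and computed it for homogeneous line bundles in a range of degrees \cite[Theorem I]{DS1}. Their method, like that of \cite{Lar,MO} for Schottky groups, is to extend cohomology classes across $\Lambda$. It applies only in degrees to which $\Lambda$ contributes nothing, and they point out that they cannot compute the cohomology of $X\setminus\Lambda$ beyond this range. To our knowledge, the Hodge numbers of $M$ have not been determined for any group other than $\PSL_2(\C)$.

The goal of this article is to compute the contribution of $\Lambda$, and with it all Hodge numbers of $M$. Let $n=\dim X$, let $\Pi$ be the surface group, and let $\mc{I}$ be the ideal indexing the Schubert cells $C_w$ from which $\Lambda$ is built (see Section \ref{sec:state}). A homogeneous vector bundle $E$ on $X$ descends to a bundle $E_M$ on $M$. It also has a truncated \defi{Grothendieck--Cousin complex} $GC_\bullet(\mc{I},E)$, with terms
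\begin{equation}\label{eq:GC}
GC_\ell(\mc{I},E)=\bigoplus_{w\in \mc{I},\ \ell(w)=\ell}H^{n-\ell}_{C_w}(X,E^*\otimes\omega_X),
\end{equation}
which is a complex in the Bernstein--Gelfand--Gelfand category $\cO$. Write $\Delta(\lambda)$ for the Verma module of highest weight $\lambda$. The following combines Theorems \ref{thm:triangle} and \ref{thm:verma}.

\begin{theoremA}
A Hitchin representation determines a contravariant triangulated functor $\sH$ from $D^b(\cO)$ to the derived category of vector spaces, with exact triangles
$$
R\Gamma(M,E_M)[-2]\lra R\Gamma\big(\Pi,R\Gamma(X,E)\big)\lra \sH\big(GC_\bullet(\mc{I},E)\big)\overset{+1}\lra .
$$
If $\beta$ is a sum of at least two simple roots, then $\sH(\Delta(-\beta))=0$. If $\beta$ is a simple root, then $\sH(\Delta(-\beta))\cong\C[-1]\oplus\C[-2]$.
\end{theoremA}

For $E=\Omega^p_X$ every weight of (\ref{eq:GC}) is a sum of negative roots. By Theorem A, only $1+\operatorname{rank}G$ of its weight spaces matter, and these can be written down.

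The complex (\ref{eq:GC}) is due to Kempf \cite{Kem}. Perlman \cite{Per} computes local cohomology on Grassmannians by applying an exact functor to its truncations and splitting the result into elementary subcomplexes. We use this technique with a Serre quotient of $\cO$ in place of his graded pieces of the weight filtration. Our analytic form of the complex is related to the Penrose transform \cite{BE} and to analytic localization \cite{HT}. The transfer operators are built from a variant of the Bowen--Series coding \cite{BS} and act on holomorphic sections, as in \cite{Rue}. In rank one, group cohomology has been related to zeta functions and transfer operators in \cite{BO,BM}. Finally, the dichotomy in Theorem A reflects the theorem of Potrie--Sambarino \cite{PS} that simple roots have entropy one. We rederive the form of it that we need from the rectifiability of positive curves, an idea found in \cite{PSW,Yao}.

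After constructing the triangle in Section \ref{sec:2}, we proceed as follows.
\begin{itemize}
\item In Section \ref{sec:3} we compute $\sH$ on the Verma modules of Theorem A, and on extensions between the simple modules that survive.
\item In Section \ref{sec:4} we split the complex for $E=\Omega_X^p$, and deduce the Hodge numbers and the degeneration of the Fr\"olicher spectral sequence.
\end{itemize}

\subsection{Statement of results}\label{sec:state}
Let $G$ be a complex simple group of adjoint type, with maximal torus, Borel subgroup and proper parabolic subgroup $T\subset B\subset P$. Write $\alpha_i$ for the simple roots, $e_i,f_i\in\g$ for the Chevalley generators, $s_i\in W$ for the simple reflections, and $w_\circ$ for the longest element. Set $\mc{B}=G/B$ and $X=G/P$. The $B$-orbits $C_w\cong\C^{\ell(w)}$ in $X$ are indexed by $w\in W/W_P$. An \defi{ideal} is a subset $\mc{I}\subseteq W/W_P$ for which $\Phi=\bigcup_{w\in \mc{I}}C_w$ is closed. It is \defi{balanced} if $w_\circ \mc{I}$ is the complement of $\mc{I}$. For $b=hB\in\mc{B}$ we put $\Phi_b=h\Phi$.

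Let $S$ be a closed oriented surface of genus $g\geq2$, let $\Pi=\pi_1(S)$, and identify the boundary of $\Pi$ with $S^1$. Let $G(\R)$ be the split real form. A representation $\rho:\Pi\to G(\R)$ is \defi{Hitchin} if it can be deformed to a Fuchsian representation in a principal $\PSL_2(\R)$. Such a representation is $B$-Anosov, and it has a continuous equivariant limit map $\xi:S^1\to\mc{B}(\R)$ which is positive and sends distinct points to transverse flags \cite{Lab,FG,GLW}. For a balanced ideal $\mc{I}$ we set
$$
\Lambda=\bigcup_{x\in S^1}\Phi_{\xi(x)},\qquad M=\Pi\backslash(X\setminus\Lambda).
$$
By \cite{KLP} the action on $X\setminus\Lambda$ is free, proper and cocompact, so $M$ is a compact complex manifold. The same construction applies to any $B$-Anosov representation $\Pi\to G$.

For $w\in W/W_P$ we define
$$
R(w)=\{i\mid \text{exactly one of $w$ and $s_iw$ lies in $\mc{I}$}\},\qquad j(w)=|R(w)|,
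$$
and we introduce the polynomials
$$
\varphi_0(y)=1+2gy+y^2,\qquad \varphi_j(y)=(j+1)+(2g+j-1)y\quad\text{for $j\geq1$}.
$$

\begin{theorem}\label{mainthm}
For every Hitchin representation and every balanced ideal $\mc{I}$ we have
$$
\sum_{p,q}h^{p,q}(M)\,x^py^q=\sum_{w\in \mc{I}}(xy)^{\ell(w)}\varphi_{j(w)}(y)+\sum_{w\notin \mc{I}}(xy)^{\ell(w)}\varphi_{j(w)}(y^{-1}).
$$
The Fr\"olicher spectral sequence of $M$ degenerates at $E_2$. It degenerates at $E_1$ if and only if $j(w)\leq1$ for all $w$.
\end{theorem}

In particular, $h^{p,q}(M)=0$ for $|p-q|\geq3$, and the Hodge numbers do not jump anywhere on the Hitchin component. This also determines them for generic complex deformations.

\begin{corollary}\label{cor:generic}
Let $\mc{A}$ be the irreducible component of the analytic space of $B$-Anosov representations $\Pi\to G$ that contains a given Hitchin component. The formula of Theorem \ref{mainthm} holds on the complement of a proper closed analytic subset of $\mc{A}$.
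\end{corollary}

We give three examples.

\begin{example}
Let $X=\mathbb{P}^{2m-1}$ and $\Phi=\mathbb{P}^{m-1}$. Then $j(w)=1$ for $\ell(w)\in\{m-1,m\}$ and $j(w)=0$ otherwise, so the Fr\"olicher spectral sequence degenerates at $E_1$. For $m=1$ we get $h^{0,0}=h^{1,1}=2$ and $h^{0,1}=h^{1,0}=2g$, the Hodge numbers of two curves of genus $g$. For $m=2$ the nonzero numbers are
$$
h^{0,0}=h^{0,2}=h^{3,1}=h^{3,3}=1,\qquad h^{1,1}=h^{2,2}=2,
$$
and $h^{0,1}=h^{1,2}=h^{2,1}=h^{3,2}=2g$.\hfill$\diamond$
\end{example}

\begin{example}
Suppose that $G\neq\PSL_2(\C)$. Then every element of length at most one lies in $\mc{I}$. Otherwise $\Phi$ would contain a divisor disjoint from its $w_\circ$-translate, and $X$ would map onto $\mathbb{P}^1$. So the theorem gives
$$
h^{0,q}(M)=b_q(S)\quad\text{for all $q$},\qquad h^{p,0}(M)=0\quad\text{for $p\geq1$}.
$$
Since $h^{0,1}\neq h^{1,0}$, the manifold $M$ is not bimeromorphic to a K\"ahler manifold.\hfill$\diamond$
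\end{example}

\begin{example}
Let $X=\operatorname{Gr}(3,6)$, and let $\mc{I}$ consist of the partitions of size at most $4$ in a $3\times3$ box. Then $j(w)=2$ for the six partitions of size $4$ or $5$, and $j(w)=0$ for the others. The nonzero Hodge numbers with $p\leq4$ are as follows, and the rest are given by Serre duality:
$$
\begin{array}{c|ccccc}
p&0&1&2&3&4\\ \hline
h^{p,p}&1&1&2&3&9\\
h^{p,p+1}&2g&2g&4g&6g&6g+3\\
h^{p,p+2}&1&1&2&3&
\end{array}
$$
Here $\sum_{p+q=8}h^{p,q}=12$, whereas $b_8(M)=9$.\hfill$\diamond$
\end{example}

\section{The Grothendieck--Cousin complex along the limit set}\label{sec:2}

In this section we recall Kempf's complex (Section \ref{sec:cells}), attach sheaves on $\mc{B}$ to its terms (Section \ref{sec:sol}), and construct the triangle of Theorem A (Section \ref{sec:tri}). Here $\rho$ may be any $B$-Anosov representation. The local cohomology modules in (\ref{eq:GC}) are algebraic, and all other sheaves are analytic. Restriction to a subset always means sheaf-theoretic restriction, so that sections are germs along that subset.

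\subsection{Local cohomology along Schubert cells}\label{sec:cells}
Let $\cO$ be the category of finitely generated $\g$-modules on which the action of $\mf{b}$ integrates to an algebraic action of $B$. Fix a basis of $\g$ consisting of weight vectors. A family of norms on the weight spaces $N_\mu$ of $N\in\cO$ is \defi{tame} if there is a constant $K$ with
$$
\|Zv\|\leq K(|\mu|+1)\|v\|\qquad\text{for all $v\in N_\mu$ and all basis vectors $Z\in\g$}.
$$
Tame norms induce tame norms on submodules and quotients.

Let $E$ be a $G$-homogeneous vector bundle on $X$. We put $E'=E^*\otimes\omega_X$ and
$$
N_w(E)=H^{n-\ell}_{C_w}(X,E'),\qquad \ell=\ell(w).
$$
The $T$-fixed point of $C_w$ has a $T$-stable neighborhood $\C^n$ with homogeneous coordinates $z_1,\dots,z_\ell,y_1,\dots,y_{n-\ell}$, in which $C_w=\{y=0\}$. The weights of the $z_a$ are negative roots and those of the $y_b$ are positive roots. The bundle $E'$ has a frame of weight vectors $\epsilon$ on this chart, and $N_w(E)$ has the basis
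\begin{equation}\label{eq:basis}
z^{\mathbf a}\,y^{-\mathbf b-\mathbf 1}\,\epsilon,\qquad \mathbf a\in\mathbb{N}^{\ell},\quad \mathbf b\in\mathbb{N}^{n-\ell}.
\end{equation}
By \cite{Kem} these modules lie in $\cO$, and the connecting maps of local cohomology make (\ref{eq:GC}) a complex for every ideal. Its differential $\partial$ lowers $\ell$ by one, and the component $N_w(E)\to N_{w'}(E)$ vanishes unless $w'<w$. We write $GC_\bullet(E)$ when the ideal is all of $W/W_P$. In that case
\begin{equation}\label{eq:kempf}
H_\ell(GC_\bullet(E))=H^{n-\ell}(X,E').
\end{equation}

For a monomial (\ref{eq:basis}) of weight $\mu$, the numbers $|\mathbf a|+|\mathbf b|+1$ and $|\mu|+1$ are comparable. Since $\g$ acts by first order differential operators with polynomial coefficients, the $\ell^1$-norms in this basis are tame. Taking $X=\mc{B}$ and $C_w$ a point, we get tame norms on $U(\g)\otimes_{U(\mf{b})}V$ for every finite-dimensional $B$-module $V$. Every object of $\cO$ is a quotient of such a module, and so it admits tame norms.

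\subsection{Solution sheaves}\label{sec:sol}
Let $\pi:G\to\mc{B}$ be the projection, and let $\g$ act on $\sO_G$ by left invariant vector fields. For $N\in\cO$ we define a $G$-equivariant sheaf on $\mc{B}$ by
$$
\mc{S}(N)(V)=\Hom_\g\big(N,\sO_G(\pi^{-1}V)\big).
$$
Thus $\mc{S}(\C)$ is the constant sheaf, and $\mc{S}(\Delta(-\beta))$ is the sheaf of holomorphic sections of the line bundle $\mc{L}_\beta=G\times^B\C_\beta$. With this convention $\bigoplus_i\mc{L}_{\alpha_i}^{-1}$ is a subbundle of the tangent bundle of $\mc{B}$.

Evaluation at $1\in G$ identifies the stalk of $\mc{S}(N)$ at the base point with the space of functionals $\phi\in N^*$ such that, for each $v\in N$, there is $R$ with
\begin{equation}\label{eq:cauchy}
|\phi(Z_1\cdots Z_kv)|\leq R^{k+1}k!\qquad\text{for all $k$ and all basis vectors $Z_1,\dots,Z_k\in\g$}.
\end{equation}
Indeed, (\ref{eq:cauchy}) is necessary by the Cauchy estimates. Conversely, it makes the series $F_v(\exp Z)=\sum\phi(Z^kv)/k!$ converge. Since $N$ is finitely generated, the germs $F_v$ extend to a common neighborhood of $1$, and then along $B$ by equivariance.

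\begin{lemma}\label{lem:growth}
Let $N\in\cO$ carry tame norms. A functional $\phi\in N^*$ satisfies (\ref{eq:cauchy}) if and only if there is $R$ with $\|\phi|_{N_\mu}\|\leq R^{|\mu|+1}$ for all $\mu$. The functor $\mc{S}$ is exact.
\end{lemma}

\begin{proof}
For a fixed weight vector $v$, the vector $Z_1\cdots Z_kv$ has weight of size $O(k)$, and by tameness it has norm at most $K_1^{k+1}k!$. So exponential growth implies (\ref{eq:cauchy}).

For the converse, let $-d$ be the height of a weight $\mu$ of $N$. For large $d$ it is comparable with $|\mu|$. The Casimir element $\mathsf{c}$ acts on $N_\mu$ as $c_\mu+2\sum_{\alpha>0}f_\alpha e_\alpha$, where the scalar $c_\mu$ is comparable with $d^2$. Choose a nonzero polynomial $Q$, say of degree $m$, with $Q(\mathsf{c})N=0$, and put $Q_\mu(t)=(Q(t)-Q(c_\mu))/(t-c_\mu)$. Then for large $d$ and $v\in N_\mu$,
$$
v=\sum_{\alpha>0}f_\alpha v_\alpha,\qquad v_\alpha=-2\,Q(c_\mu)^{-1}e_\alpha Q_\mu(\mathsf{c})v.
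$$
By tameness $Q_\mu(\mathsf{c})$ has norm $O(d^{2m-2})$ on $N_\mu$. Hence there are $d_0\geq1$ and $K_2$ such that $\|v_\alpha\|\leq K_2\|v\|/d$ whenever $d\geq d_0$.

We iterate this until $d$ drops below $d_0$. The values of $d$ met along a branch are distinct positive integers. So $v$ is a sum of terms $f_{\gamma_1}\cdots f_{\gamma_k}v'$ with $k\leq d$, at most one for each sequence of positive roots, where $v'$ lies in a fixed finite-dimensional space and $\|v'\|\leq K_2^k\|v\|/k!$. Now (\ref{eq:cauchy}) gives $|\phi(v)|\leq R_1^{d}\|v\|$.

The functor $\mc{S}$ is left exact by definition. If $N'\subseteq N$, then a functional of exponential growth on $N'$ extends to one on $N$, by the Hahn--Banach theorem in each weight space. So $\mc{S}(N)\to\mc{S}(N')$ is surjective at the base point, and hence everywhere.
\end{proof}

\subsection{Construction of the triangle}\label{sec:tri}
Let $\tau$ and $\eta$ be the projections of $\mc{B}\times X$ to $\mc{B}$ and $X$. For a locally closed $B$-stable set $Z\subseteq X$, we regard $G\times^BZ$ as a subset of $\mc{B}\times X$ and put
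$$
\mc{K}(Z)=R\tau_*\big(\eta^{-1}E\otimes\C_{G\times^BZ}\big).
$$
Its stalk at $hB$ is $R\Gamma_c(hZ,E|_{hZ})$. We use Godement resolutions, so that $G$ acts on these complexes as a discrete group.

\begin{prop}\label{prop:cousin}
For every ideal there is an equivariant isomorphism $\mc{K}(\Phi)\cong\mc{S}(GC_\bullet(\mc{I},E))$ in the derived category, with $\mc{S}(GC_\ell)$ in degree $\ell$. These isomorphisms are compatible with inclusions of ideals.
\end{prop}

\begin{proof}
Consider first a cell $C_w$ of dimension $\ell$. Embed its chart in $(\mathbb{P}^1)^\ell\times\C^{n-\ell}$, and resolve the constant sheaf of each factor $\C\subset\mathbb{P}^1$, extended by zero, by $\C_{\mathbb{P}^1}\to\C_\infty$. Tensor with $\sO(-1,\dots,-1)$ and use $R\Gamma(\mathbb{P}^1,\sO(-1))=0$. This shows that $R\Gamma_c(C_w,\sO_X|_{C_w})$ is concentrated in degree $\ell$, where it is the space of convergent series
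\begin{equation}\label{eq:series}
(z_1\cdots z_\ell)^{-1}\,\C\{z_1^{-1},\dots,z_\ell^{-1},y_1,\dots,y_{n-\ell}\}.
\end{equation}
The cup product
$$
H^\ell_c(C_w,E|_{C_w})\times N_w(E)\lra H^n(X,\omega_X)=\C
$$
is, up to a nonzero constant, the iterated residue pairing of (\ref{eq:series}) with (\ref{eq:basis}). It therefore identifies $H^\ell_c(C_w,E|_{C_w})$ with the functionals of exponential growth on $N_w(E)$.

Given a local section $s$ of $\mc{H}^\ell\mc{K}(C_w)$ and $v\in N_w(E)$, put $F_v(h)=\langle h^{-1}s_{hB},v\rangle$. Near the base point, $s$ is represented by a single $\bar\partial$-closed $E$-valued $(0,\ell)$-form $\sigma$, defined near $\overline{C}_w$ and zero near $\overline{C}_w\setminus C_w$. Then $F_v(h)$ is an integral over $C_w$ of normal derivatives of $h^{-1}\sigma$, so it is smooth in $h$. Its antiholomorphic derivatives vanish, because by Cartan's formula those of $h^{-1}\sigma$ are $\bar\partial$-exact with the same support condition. The pairing is $\g$-invariant, so $ZF_v=F_{Zv}$. We obtain an equivariant map $\mc{H}^\ell\mc{K}(C_w)\to\mc{S}(N_w(E))$, and it is an isomorphism on stalks by Lemma \ref{lem:growth}.

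Now filter $\Phi$ by the dimension of the cells. The $\ell$-th graded piece of $\mc{K}(\Phi)$ is concentrated in degree $\ell$. Hence $\mc{K}(\Phi)$ is functorially isomorphic to the complex formed by the sheaves $\bigoplus_{w\in\mc{I},\,\ell(w)=\ell}\mc{H}^\ell\mc{K}(C_w)$ and their connecting maps. The cup product $H^\bullet(X,E\otimes\mc{F})\times\Ext^\bullet(\mc{F},E')\to H^n(X,\omega_X)$ is natural in the complex $\mc{F}$. So the connecting maps are adjoint to $\partial$, up to signs depending only on $\ell$.
\end{proof}

For a bounded complex $N$ in $\cO$ we define
$$
\sH(N)=R\Gamma\big(\Pi,R\Gamma(S^1,\xi^{-1}\mc{S}(N))\big),
$$
and we write $\sH^k(N)$ for its cohomology. By Lemma \ref{lem:growth} this is a contravariant triangulated functor on $D^b(\cO)$. For the trivial module we get the cohomology of the unit tangent bundle:
\begin{equation}\label{eq:unit}
\sH^k(\C)=H^k(T^1S),\qquad\text{of dimension $1,2g,2g,1$ for $k=0,1,2,3$}.
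\end{equation}
The pullback $H^k(S)\to H^k(T^1S)$ is bijective for $k=0,1$ and zero for $k=2$.

\begin{theorem}\label{thm:triangle}
For a balanced ideal $\mc{I}$ there is an exact triangle
$$
R\Gamma(M,E_M)[-2]\lra R\Gamma\big(\Pi,R\Gamma(X,E)\big)\lra \sH\big(GC_\bullet(\mc{I},E)\big)\overset{+1}\lra .
$$
Moreover, $\sH(GC_\bullet(E))$ is the equivariant cohomology of $S^1$ with constant coefficients $R\Gamma(X,E)$. The second map is the pullback to $S^1$, followed by the map induced by $GC_\bullet(\mc{I},E)\subseteq GC_\bullet(E)$.
\end{theorem}

\begin{proof}
We apply $R\Gamma(\Pi,-)$ to the triangle
$$
R\Gamma_c(X\setminus\Lambda,E)\lra R\Gamma(X,E)\lra R\Gamma(\Lambda,E|_\Lambda)\overset{+1}\lra.
$$
Since $S$ is compact, the first term becomes the compactly supported cohomology of the space $\Pi\backslash(\widetilde S\times(X\setminus\Lambda))$ with coefficients in the inverse image of $E_M$. This space is an oriented $\R^2$-bundle over $M$, so we get $R\Gamma(M,E_M)[-2]$.

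The projective $T$-variety $\Phi\cap w_\circ\Phi$ has no fixed point, so it is empty. By transversality, the sets $\Phi_{\xi(x)}$ are therefore pairwise disjoint, and $\Lambda$ is homeomorphic to the pullback of $G\times^B\Phi$ along $\xi$. Proper base change gives $R\Gamma(\Lambda,E|_\Lambda)=R\Gamma(S^1,\xi^{-1}\mc{K}(\Phi))$. Restriction from $X$ to $\Lambda$ factors through $S^1\times X$, and $\mc{K}(X)$ is the constant complex $R\Gamma(X,E)$. The result now follows from Proposition \ref{prop:cousin}.
\end{proof}

\section{Verma modules and transfer operators}\label{sec:3}

From now on $\rho$ is Hitchin. The first goal of this section is the following.

\begin{theorem}\label{thm:verma}
Let $\beta$ be a nonempty sum of simple roots, with repetitions allowed. If $\beta$ has height at least two, then $\sH(\Delta(-\beta))=0$. If $\beta$ is simple, then $\sH^k(\Delta(-\beta))$ is one-dimensional for $k=1,2$ and zero otherwise.
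\end{theorem}

\subsection{Coding the circle}
Build $S$ from pairs of pants, each made of two regular right-angled hyperbolic hexagons, so that four hexagons meet at each vertex. The lifted hexagons in $\widetilde S$ are the \defi{chambers}, and the geodesics extending their sides are the \defi{walls}. The group $\Pi$ acts freely on the chambers, with finitely many orbits. Walls cover closed geodesics, so distinct walls have no common endpoint. The set $\mc{E}\subset S^1$ of their endpoints is a finite union of orbits with infinite cyclic stabilizers.

Let $\Sigma$ be the Cantor set obtained from $S^1$ by doubling each point of $\mc{E}$, and let $\kappa:\Sigma\to S^1$ be the projection. We also write $\xi$ for $\xi\circ\kappa$. Each wall cuts $\Sigma$ into two clopen arcs. Given a chamber $c$ and $x\in\Sigma$, either one wall of $c$ or two consecutive walls of $c$ separate $c$ from $x$. Let $\nu_x(c)$ be the neighbor of $c$ across that wall, or across the first of the two in counterclockwise order. The gallery $(\nu_x^k(c))_{k\geq0}$ crosses each wall at most once, always toward $x$. So it is geodesic and converges to $\kappa(x)$.

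The six walls of $c$ cut $\Sigma$ into twelve arcs, which form a partition $\mc{P}(c)$. On each $J\in\mc{P}(c)$ the chamber $c'=\nu_x(c)$ is constant. The endpoints of $J$ belong to the crossed wall or to its two neighbors, and these are also walls of $c'$. Hence $J$ is a union of members of $\mc{P}(c')$. Iterating, we get successively finer partitions $\mc{P}_k(c)$, with $\mc{P}_0(c)=\mc{P}(c)$. Each $J\in\mc{P}_k(c)$ has a terminal chamber $c_J=\nu_x^k(c)$, independent of $x\in J$, and $J\in\mc{P}(c_J)$.

Let $T_x$ be the graph on the set of chambers with edges $c\to\nu_x(c)$. Each vertex has one outgoing edge and there is no directed cycle, so $T_x$ is a forest.

\begin{lemma}\label{lem:coding}
The following hold.
\begin{enumerate}
\item If $\kappa(x)\notin\mc{E}$, then $T_x$ is connected. If $\kappa(x)$ is an endpoint of the wall $m$, then any two chambers on the same side of $m$ lie in the same component of $T_x$.
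\item Every finite clopen partition of $\Sigma$ is refined by $\mc{P}_k(c)$ for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c,c'$ be adjacent across a wall $m$, with $c'$ on the side of $x$. If $\nu_x(c)\neq c'$, then $\nu_x$ moves $c$ across the wall $m'$ that precedes $m$ in $c$. In the mirror image $c'$ the wall $m'$ follows $m$. It separates $c'$ from $x$ and $m$ does not, so $\nu_x$ also moves $c'$ across $m'$. Thus $\nu_x(c)$ and $\nu_x(c')$ are again adjacent across $m$. Either the two galleries merge, or they follow $m$ forever, in which case $\kappa(x)$ is an endpoint of $m$. This proves (1).

(2) By compactness it suffices to separate two distinct points of $\Sigma$. A member of $\mc{P}_k(c)$ lies behind $k$ distinct walls, so its diameter in $S^1$ tends to zero. It remains to treat the two points over an endpoint of a wall $m$. Let $x$ be the one on the same side as $c$, and let $c'$ be a chamber on this side which has $m$ as a wall. Only the two walls of $c'$ that cross $m$ can separate $c'$ from $x$. So every $\nu_x^k(c')$ has $m$ as a wall. By (1) the same is true of $\nu^k_x(c)$ for large $k$, and then $\mc{P}_k(c)$ separates the two points.
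\end{proof}

Let $\mc{F}$ be a $\Pi$-equivariant sheaf of vector spaces on $S^1$, and put $A=\Gamma(\Sigma,\kappa^{-1}\mc{F})$. Define an endomorphism $\nu$ of $\bigoplus_cA$ by
$$
\nu(c,f)=\sum_{J\in\mc{P}_1(c)}(c_J,1_Jf).
$$
The \defi{transfer operator} $\sL$ is the induced endomorphism of the coinvariants $\mathbf{A}=(\bigoplus_cA)_\Pi$.

\begin{prop}\label{prop:transfer}
Suppose that $1-\gamma$ is bijective on $\mc{F}_x$ whenever $x\in\mc{E}$ and $\gamma$ generates its stabilizer. Then the equivariant cohomology $H^k_\Pi(S^1,\mc{F})$ is $\ker(1-\sL)$ for $k=1$, is $\operatorname{coker}(1-\sL)=A_\Pi$ for $k=2$, and is zero otherwise.
\end{prop}

\begin{proof}
We use Poincar\'e duality $H^k(\Pi,-)=H_{2-k}(\Pi,-)$. By Shapiro's lemma and the hypothesis, the sum of the stalks of $\mc{F}$ over an orbit in $\mc{E}$ has no homology. The sheaf $\mc{F}$ has the acyclic resolution $\kappa_*\kappa^{-1}\mc{F}\to\bigoplus_{x\in\mc{E}}\mc{F}_x$, where the map records jumps. Hence $H^k_\Pi(S^1,\mc{F})=H_{2-k}(\Pi,A)$.

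Let $A'$ be the kernel of the surjective sum map $\bigoplus_cA\to A$, and let $\Sigma'$ be the set of $x$ for which $T_x$ is disconnected. For $x\in\Sigma'$ the components of $T_x$ are the two sides of the wall ending at $\kappa(x)$. Summing the germs at $x$ over the chambers on the side away from $x$ gives a map $A'\to\mc{F}_{\kappa(x)}$. It vanishes on a given element unless the wall separates two chambers in the support of that element. So we have a sequence
$$
0\lra\bigoplus_cA\xrightarrow{\ 1-\nu\ }A'\lra\bigoplus_{x\in\Sigma'}\mc{F}_{\kappa(x)}\lra0.
$$
On $\Sigma$, taking global sections is exact and commutes with direct sums, so exactness can be checked on stalks. At $x$ it expresses the reduced homology of the forest $T_x$.

The last term has no group homology. The module $\bigoplus_cA$ is induced from the trivial subgroup. Therefore $H_\bullet(\Pi,A)$ is the homology of $1-\sL:\mathbf{A}\to\mathbf{A}$.
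\end{proof}

\subsection{Contraction and positivity}
Choose a Riemannian metric on $\mc{B}$ and Hermitian metrics on the $\mc{L}_\beta$, invariant under a maximal compact subgroup of $G$. Choose representatives for the $\Pi$-orbits of chambers, and put $h_{\gamma c}=\rho(\gamma)$ when $c$ is a representative. Let $d_c$ and $|\cdot|_c$ be the translates of these metrics by $h_c$, and let $a(c,c')$ be the Cartan projection of $h_c^{-1}h_{c'}$. We write $\asymp$ for equality up to a factor bounded above and below by positive constants.

We use two standard properties of Anosov representations \cite{GGKW}. First, every simple root, evaluated on the Cartan projection of $\rho(\gamma)$, grows at least linearly with the word length of $\gamma$. Second, if $\gamma\to y\in S^1$, then the attracting flag in the Cartan decomposition of $\rho(\gamma)$ tends to $\xi(y)$.

\begin{lemma}\label{lem:contract}
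Fix $\beta$. There are $r>0$, $K\geq1$ and $\vartheta\in(0,1)$ such that the following hold whenever $c'=\nu_x^k(c)$ and $d_{c'}(z,\xi(x))<r$:
\begin{enumerate}
\item $e^{-\alpha_i(a(c,c'))}\leq K\vartheta^k$ for all $i$;
\item $d_c(z,\xi(x))\leq K\vartheta^k\,d_{c'}(z,\xi(x))$;
\item $|\cdot|_{c'}\asymp e^{-\beta(a(c,c'))}\,|\cdot|_c$ on the fiber of $\mc{L}_\beta$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because the gallery is geodesic. Parts (2) and (3) are clear for bounded $k$. Write a Cartan decomposition $h_c^{-1}h_{c'}=o_1e^ao_2$, and let $U^-$ be the unipotent radical opposite to $B$.

We claim that for large $k$ the point $o_2h_{c'}^{-1}\xi(x)$ stays in a compact subset of the big cell $U^-B/B$. Given a sequence with $k\to\infty$, we may assume that $c'$ is a fixed representative, that $c\to y$, and that $\kappa(x)\to y'$. Then $y\neq y'$, since the galleries are geodesic and pass through $c'$. The attracting flag $o_2^{-1}w_\circ B$ of $h_c$ tends to $\xi(y)$, which is transverse to $\xi(y')$. This proves the claim.

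In exponential coordinates on the big cell, $e^a$ is linear with eigenvalues $e^{-\alpha(a)}$ for $\alpha>0$. In the $U^-$-invariant trivialization of $\mc{L}_\beta$ it acts on fibers by $e^{\beta(a)}$. This gives (2) and (3).
\end{proof}

\begin{lemma}\label{lem:positive}
The curve $\xi$ is rectifiable, and its tangent vector $\dot\xi$ lies almost everywhere in $\bigoplus_i\mc{L}_{\alpha_i}^{-1}$. Each component $\dot\xi_i$ is nonzero on a subset of positive length of every arc.
\end{lemma}

\begin{proof}
Positivity of $\xi$ \cite[Theorem 1.15]{FG} means the following. After removing any one point of $S^1$ and translating by an element of $G(\R)$, we have $\xi(x)=u(x)B$ with $u(x)\in U^-$, where $u(x)^{-1}u(x')$ is totally positive for $x<x'$. That is, it equals $\prod_k\exp(t_kf_{i_k})$ with all $t_k>0$, for a fixed reduced word $(i_k)$ of $w_\circ$.

Let $\chi_i:U^-\to\C$ be the homomorphism with $\chi_i(\exp tf_j)=t\delta_{ij}$. The functions $\chi_i\circ u$ are continuous and strictly increasing, so we may use $t=\sum_i\chi_i\circ u$ as a parameter. In this parameter they are Lipschitz, and
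$$
u(t)^{-1}u(t')=\exp\Big(\sum_i\big(\chi_i(u(t'))-\chi_i(u(t))\big)f_i+O\big((t'-t)^2\big)\Big).
$$
Thus $u$ is locally Lipschitz and $u^{-1}\dot u=\sum_i(\chi_i\circ u)'f_i$ almost everywhere. All the assertions follow.
\end{proof}

Fix $i$. For a chamber $c$, define the measure $\mu_c=|\dot\xi_i|_c\,dt$. It is independent of the parametrization and has no atoms, so we may regard it as a measure on $\Sigma$. There are finitely many orbits of pairs $(c,J)$ with $J\in\mc{P}(c)$, so $\mu_c(J)\asymp1$ for such pairs. By Lemma \ref{lem:contract}(3),
\begin{equation}\label{eq:gibbs}
\mu_c(J)\asymp e^{-\alpha_i(a(c,c_J))}\qquad\text{for all $k$ and $J\in\mc{P}_k(c)$}.
\end{equation}

The action of $\Pi$ is ergodic for the class of $\mu_c$. Indeed, let $Y$ be an invariant set of positive measure. By Lemma \ref{lem:coding}(2) and martingale convergence, there are $J\in\mc{P}_k(c)$ for which $\mu_c(J\setminus Y)/\mu_c(J)$ is arbitrarily small. By Lemma \ref{lem:contract}(3) the same holds with $\mu_{c_J}$ in place of $\mu_c$. The latter ratio takes only finitely many values, so it is zero for some $J$. The translates of the interior of $\kappa(J)$ cover $S^1$, so $Y$ has full measure.

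\subsection{Proof of Theorem \ref{thm:verma}}
Let $\mc{F}=\xi^{-1}\mc{S}(\Delta(-\beta))$. Suppose that $x$ is the attracting fixed point of $\gamma\in\Pi$. Then $\rho(\gamma)$ is loxodromic with attracting flag $\xi(x)$. In linearizing coordinates, $\gamma^{-1}$ acts diagonally on the monomials in $\mc{F}_x$, with eigenvalues bounded in modulus by a constant less than one. So Proposition \ref{prop:transfer} applies.

\emph{Step 1: $1-\sL$ has index zero.} For $J\in\mc{P}(c)$, put
$$
O(c,J)=\bigcup_{x\in J}\ \bigcup_{k\geq0}\ \{z\in\mc{B}\mid d_{\nu^k_x(c)}(z,\xi(x))<r/K\}.
$$
For the metric $d_c$, this open set contains the $r/K$-neighborhood of $\xi(J)$ and lies in its $r$-neighborhood. Let $\mathbf{V}\subset\mathbf{A}$ be the direct sum, over the orbits of pairs $(c,J)$, of the Banach spaces of bounded holomorphic sections of $\mc{L}_\beta$ on $O(c,J)$.

If $J'\in\mc{P}_k(c)$ and $J'\subseteq J$, then $O(c_{J'},J')\subseteq O(c,J)$. So $\sL$ is a bounded operator on $\mathbf{V}$. By Lemma \ref{lem:contract}(2), the set $O(c_{J'},J')$ lies within $d_c$-distance $K\vartheta^kr$ of $\xi(J')$. By Montel's theorem a power of $\sL$ is therefore compact, and $1-\sL$ is Fredholm of index zero on $\mathbf{V}$.

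The same estimate and Lemma \ref{lem:coding}(2) show that every element of $\mathbf{A}$ is carried into $\mathbf{V}$ by some power of $\sL$. Hence $1-\sL$ is bijective on $\mathbf{A}/\mathbf{V}$. So its kernel and cokernel on $\mathbf{A}$ are those on $\mathbf{V}$, and they have the same finite dimension. It remains to compute the dual of the cokernel, which is the space of $\Pi$-invariant linear functionals $\lambda$ on $A$.

\emph{Step 2: invariant functionals.} The functional induced by $\lambda$ on $\mathbf{V}$ vanishes on a closed subspace of finite codimension, so it is bounded. Fix a chamber $c$ and $f\in A$. For large $k$, each pair $(c_J,1_Jf)$ with $J\in\mc{P}_k(c)$ lies in $\mathbf{V}$. Lemma \ref{lem:contract}(3) then gives
\begin{equation}\label{eq:key}
|\lambda(f)|\leq K'\sum_{J\in\mc{P}_k(c)}e^{-\beta(a(c,c_J))}\sup_{O(c_J,J)}|f|_c,
\end{equation}
where $K'$ does not depend on $f$ or $k$.

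Suppose that $\beta$ has height at least two, and choose a simple root $\alpha_i$ occurring in it. By (\ref{eq:gibbs}) and Lemma \ref{lem:contract}(1), the right side of (\ref{eq:key}) is $O(\vartheta^k)$. Hence $\lambda=0$.

Suppose that $\beta=\alpha_i$. Then $\lambda_i(f)=\int f(\dot\xi_i)\,dt$ is a nonzero invariant functional, since $\Pi$ preserves the orientation of $S^1$. Letting $k\to\infty$ in (\ref{eq:key}) and using (\ref{eq:gibbs}), we get $|\lambda(f)|\leq K''\int|f|_c\,d\mu_c$. The image of $A$ is dense in the space of $\mu_c$-integrable sections of $\mc{L}_{\alpha_i}$. So $\lambda(f)=\int\psi\,f(\dot\xi_i)\,dt$ for a unique $\psi\in L^\infty(\mu_c)$. By uniqueness $\psi$ is invariant, and by ergodicity it is constant. Thus $\lambda$ is a multiple of $\lambda_i$.\qed

\subsection{The surviving simple modules and their extensions}
Let $\cO_{\leq0}\subset\cO$ consist of the modules whose weights are all of the form $-\sum m_i\alpha_i$ with $m_i\geq0$. Call $N\in\cO_{\leq0}$ \defi{negligible} if $N_0$ and all $N_{-\alpha_i}$ vanish.

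Negligible modules satisfy $\sH(N)=0$. It suffices to check this for the simple quotient of $\Delta(-\beta)$, where $\beta$ has height at least two. The other composition factors of $\Delta(-\beta)$ have lower highest weights in the same finite dot orbit, so the claim follows from Theorem \ref{thm:verma} by induction.

Let $\overline{\cO}$ be the Serre quotient of $\cO_{\leq0}$ by the negligible modules. By \cite[Theorem 3.2]{Miy}, the category $D^b(\overline{\cO})$ is the Verdier quotient of $D^b(\cO_{\leq0})$ by the complexes with negligible homology. So $\sH$ is defined on $D^b(\overline{\cO})$.

The category $\overline{\cO}$ is easy to describe. On $\cO_{\leq0}$ the exact functor $N\mapsto N_0$ is represented by $\Delta(0)$. The functor $N\mapsto N_{-\alpha_i}$ is represented by $U(\g)\otimes_{U(\mf{b})}(\C v\oplus\C e_iv)$, where $v$ has weight $-\alpha_i$. So $\overline{\cO}$ is the category of finite-dimensional modules over the endomorphism ring of the sum of these projectives. By the PBW theorem this ring is generated by its idempotents and the $e_i,f_i$. Thus morphisms in $\overline{\cO}$ are the weight-preserving linear maps on $N_0\oplus\bigoplus_iN_{-\alpha_i}$ that commute with
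$$
e_i:N_{-\alpha_i}\to N_0\qquad\text{and}\qquad f_i:N_0\to N_{-\alpha_i}.
$$
The simple objects are $L_0=\C$ and $L_i=\Delta(-\alpha_i)$. The spaces $\Ext^1(L_0,L_i)$ and $\Ext^1(L_i,L_0)$ have dimension at most one. An extension splits if and only if $f_i$, respectively $e_i$, acts on it by zero.

\begin{prop}\label{prop:ext}
Let $\mathsf{a}\in\Ext^1(L_0,L_i)$ and $\mathsf{b}\in\Ext^1(L_i,L_0)$ be nonzero.
\begin{enumerate}
\item The map $\mathsf{a}^*:\sH^k(L_i)\to\sH^{k+1}(L_0)$ is zero for $k=1$ and bijective for $k=2$.
\item The map $\mathsf{b}^*:\sH^k(L_0)\to\sH^{k+1}(L_i)$ is bijective for $k=0$ and zero for $k=1$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to construct one pair of classes with these properties. Let $P_i\supset B$ be the maximal parabolic subgroup with $f_i\notin\mf{p}_i$, and put $Y=G/P_i$. By transversality, $\xi$ induces an embedding $\bar\xi:S^1\to Y(\R)$. We restrict sheaves on $Y$ to this circle without changing notation.

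Let $N=U(\g)\otimes_{U(\mf{p}_i)}\C$, and let $N'$ be the kernel of $N\to\C$. Then $N'\cong L_i$ in $\overline{\cO}$, and we let $\mathsf{a}$ be the class of $N$. The corresponding sequence of sheaves is
\begin{equation}\label{eq:a}
0\lra\C\lra\sO_Y\overset{d}\lra\Omega^1_{Y,\mathrm{cl}}\lra0.
\end{equation}
A compact subset of $Y(\R)$ has a basis of Stein neighborhoods in $Y$ \cite{Gra}. So $H^1(S^1,\sO_Y)=0$, and hence $\sH^3(N)=0$. Thus $\mathsf{a}^*$ is surjective for $k=2$, and it is bijective by Theorem \ref{thm:verma} and (\ref{eq:unit}).

Next let $\widetilde Y$ be the complement of the zero section in $\omega_Y^{\otimes2}$. It equals $G/\ker\chi$ for a nontrivial character $\chi$ of $P_i$. Let $\mc{C}$ be the sheaf on $Y$ of closed $\C^*$-invariant $1$-forms on $\widetilde Y$. Locally these are the forms $d(F+m\log\sigma)$, where $F\in\sO_Y$, $m\in\C$, and $\sigma$ is a linear fiber coordinate. We have an exact sequence
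\begin{equation}\label{eq:b}
0\lra\Omega^1_{Y,\mathrm{cl}}\lra\mc{C}\overset{m}\lra\C\lra0.
\end{equation}

This sequence also comes from $\cO_{\leq0}$. To see this, let $Z\in\mf{p}_i$ act on $\C v_0\oplus\C v_1$ by $Zv_0=0$ and $Zv_1=d\chi(Z)v_0$. Induce this module to $\g$, and divide by the submodule generated by $\g v_0$. The result is an extension of $N$ by $\C v_0$. Its homomorphisms to germs of functions on $G$ are given by $v_1\mapsto F+m\log\sigma$ and $v_0\mapsto m$. The preimage $N''$ of $N'$ lies in $\cO_{\leq0}$, because $0$ is not a weight of $N'$. Restricting homomorphisms to $N''$ gives a map $\mc{C}\to\mc{S}(N'')$, which is an isomorphism by the five lemma. We let $\mathsf{b}$ be the class of $0\to\C\to N''\to N'\to0$.

We claim that $\mathsf{a}^*\mathsf{b}^*=0$. Over $Y(\R)$, the squares of nonzero real vectors form a $G(\R)$-invariant ray in each fiber of $\widetilde Y$. The germs along these rays of functions $F+m\log\sigma$ form an equivariant sheaf on $S^1$. This sheaf is an extension of $\mc{C}$ by $\C$, and its pullback to $\Omega^1_{Y,\mathrm{cl}}$ is (\ref{eq:a}). So $\mathsf{a}^*$ factors through the cohomology of $\mc{C}$, and the claim follows from (\ref{eq:b}). In particular $\mathsf{b}^*=0$ for $k=1$.

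Finally, suppose that $\mathsf{b}^*=0$ for $k=0$. Then $\mc{C}$ has an invariant section $\zeta$ over $S^1$ with $m=1$. Choose $\gamma\neq1$ in $\Pi$, with attracting and repelling fixed points $x_+$ and $x_-$. Let $s$ be a nonzero section of $\omega_Y^{\otimes-2}$ that is an eigenvector for the Borel subgroup fixing $\xi(x_-)$, viewed as a function on $\widetilde Y$. It vanishes over $\bar\xi(x_-)$ and not over $\bar\xi(x_+)$. Then $\zeta-d\log s$ is a $\gamma$-invariant germ of a holomorphic $1$-form at the attracting point $\bar\xi(x_+)$, so it is zero. By analytic continuation $s\zeta=ds$ along the whole circle. This is impossible at a zero of $s$, where $d\log s$ has a pole. So $\mathsf{b}^*$ is bijective for $k=0$, and the claim gives $\mathsf{a}^*=0$ for $k=1$.
\end{proof}

\section{Calculations for differential forms}\label{sec:4}

\subsection{Splitting the Grothendieck--Cousin complex}
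Let $E=\Omega_X^p$, so that $E'=\Omega_X^{n-p}$. We write $N^p_w=N_w(\Omega^p_X)$ and $GC^p(\mc{I})=GC_\bullet(\mc{I},\Omega_X^p)$. The exterior derivative induces maps $d:N_w^p\to N_w^{p-1}$ that commute with $\g$ and with $\partial$. In the coordinates of Section \ref{sec:cells}, let
$$
\theta_w=\frac{dy_1\wedge\cdots\wedge dy_{n-\ell}}{y_1\cdots y_{n-\ell}}\in N_w^{\ell},\qquad\ell=\ell(w).
$$
It is closed and has weight zero. Every monomial in $\bigoplus_pN_w^p$ is obtained from $\theta_w$ by multiplying by some $z_a$, $y_b^{-1}$, $dz_a$ and contracting with some $\partial/\partial y_b$. Each operation lowers the weight by a positive root. So $N^p_w\in\cO_{\leq0}$, the vector $\theta_w$ spans the zero weight space, and a monomial of weight $-\alpha_i$ involves exactly one operation.

There is a coordinate $z$ of weight $-\alpha_i$ if and only if $s_iw<w$, and a coordinate $y$ of weight $\alpha_i$ if and only if $s_iw>w$. Hence the $(-\alpha_i)$-weight space is zero if $s_iw=w$, and otherwise it has the following basis:
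\begin{equation}\label{eq:list}
\begin{array}{lll}
s_iw<w:\quad & u_{w,i}=z\,\theta_w\in N_w^{\ell}, & du_{w,i}=dz\wedge\theta_w\in N_w^{\ell-1};\\[3pt]
s_iw>w: & v_{w,i}=\iota_{\partial/\partial y}\,\theta_w\in N_w^{\ell+1},\quad & dv_{w,i}=-y^{-1}\theta_w\in N_w^{\ell}.
\end{array}
\end{equation}
We write $\sim$ for equality up to a nonzero scalar.

\begin{lemma}\label{lem:arrows}
The maps $e_i:N_{-\alpha_i}\to N_0$, $f_i:N_0\to N_{-\alpha_i}$ and $\partial$ satisfy
$$
f_i\theta_w\sim dv_{w,i}\qquad\text{if $s_iw>w$},
$$
$$
e_iu_{w,i}\sim\theta_w,\qquad\partial u_{w,i}\sim v_{s_iw,i},\qquad\partial\,du_{w,i}\sim dv_{s_iw,i}\qquad\text{if $s_iw<w$}.
$$
All their other values on the $\theta_w$ and the vectors (\ref{eq:list}) are zero.
\end{lemma}

\begin{proof}
By Cartan's formula $f_i\theta_w=\pm d\,\iota_{f_i}\theta_w$, and $\iota_{f_i}\theta_w$ is a vector of weight $-\alpha_i$ in $N_w^{\ell+1}$. So it vanishes unless $s_iw>w$. In that case the vector field $f_i$ is a nonzero multiple of $\partial/\partial y$ at the origin, and $\iota_{f_i}\theta_w\sim v_{w,i}$. If $s_iw<w$, then $e_i$ is a nonzero multiple of $\partial/\partial z$ at the origin, and $e_iu_{w,i}=(e_iz)\theta_w\sim\theta_w$. The modules $N_w^{\ell\pm1}$ have no zero weight, so $e_i$ kills $du_{w,i}$ and $v_{w,i}$, and therefore also $dv_{w,i}$.

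The map $\partial$ raises $p-\ell$ by one. So it kills $\theta_w$ and $v_{w,i}$, and therefore $dv_{w,i}$. Also, $\partial u_{w,i}$ is a combination of vectors $v_{w',i}$ with $w'<w$, $\ell(w')=\ell(w)-1$ and $s_iw'>w'$. Since $s_iw<w$, the variety $\overline{C}_w$ is stable under the minimal parabolic subgroup of $\alpha_i$. Hence $s_iw'\leq w$, and comparing lengths gives $w'=s_iw$.

By (\ref{eq:kempf}) the homology of $GC_\bullet(\Omega_X^p)$ is a trivial representation. So the cycle $v_{s_iw,i}$ is a boundary, which forces $\partial u_{w,i}\neq0$. Applying $d$ gives the last formula.
\end{proof}

For $w\in W/W_P$ of length $p$, let $K_w$ be the span of
$$
\theta_w,\qquad du_{s_iw,i},\ dv_{w,i}\quad(s_iw>w),\qquad u_{w,i},\ v_{s_iw,i}\quad(s_iw<w).
$$
Let $K_w(\mc{I})$ be the span of those of these vectors whose cell belongs to $\mc{I}$. The next statement follows at once from Lemma \ref{lem:arrows} and the description of $\overline{\cO}$.

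\begin{prop}\label{prop:split}
As a complex in $\overline{\cO}$ we have $GC^p(\mc{I})=\bigoplus_{\ell(w)=p}K_w(\mc{I})$, compatibly with inclusions of ideals. The complex $K_w$ is quasi-isomorphic to $L_0[p]$, with homology spanned by $\theta_w$. Furthermore:
\begin{enumerate}
\item If $w\in \mc{I}$, then $K_w(\mc{I})\cong V_w[p]$, where $V_w$ has the basis consisting of $\theta_w$ and the $dv_{w,i}$ with $i\in R(w)$. The map to $K_w$ is given by the surjection in
$$
0\lra\bigoplus_{i\in R(w)}L_i\lra V_w\lra L_0\lra0,
$$
and every component of this extension class is nonzero.
\item If $w\notin \mc{I}$, then $K_w(\mc{I})=\bigoplus_{i\in R(w)}L_i[p-1]$, with basis $v_{s_iw,i}$. On the $i$-th summand, the map to $K_w\cong L_0[p]$ is the class of the nonsplit extension spanned by $\theta_w$ and $u_{w,i}$.
\end{enumerate}
\end{prop}

\subsection{The Hodge numbers}
We prove the formula of Theorem \ref{mainthm}. The complex $R\Gamma(X,\Omega_X^p)$ is a trivial representation placed in degree $p$, with a basis dual to the classes $\theta_w$ with $\ell(w)=p$. By Proposition \ref{prop:split}, the second map in Theorem \ref{thm:triangle}, shifted by $p$, is the direct sum of the composites
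$$
r_w:R\Gamma(S,\C)\lra\sH(L_0)\lra\sH(K_w(\mc{I}))[p].
$$
Write $r_w^k$ for the induced map in degree $k$. Then
\begin{equation}\label{eq:count}
h^{p,\,p+k-2}(M)=\sum_{\ell(w)=p}\big(\dim\ker r_w^k+\dim\operatorname{coker}r_w^{k-1}\big).
\end{equation}
Fix $w$ and put $j=j(w)$.

Suppose that $w\in \mc{I}$, so that the target of $r_w$ is $\sH(V_w)$. If $j=0$, then (\ref{eq:unit}) shows that $w$ contributes $1,2g,1$ to (\ref{eq:count}) for $k=2,3,4$. If $j\geq1$, then by Theorem \ref{thm:verma} and Proposition \ref{prop:ext}(1),
$$
\dim\sH^k(V_w)=1,\quad 2g+j,\quad 2g+j-1,\quad 0\qquad\text{for $k=0,1,2,3$}.
$$
The map $r_w^k$ is injective for $k=0,1$ and zero for $k=2$. So $w$ contributes $j+1$ for $k=2$ and $2g+j-1$ for $k=3$. In both cases its contribution is $(xy)^p\varphi_j(y)$.

Suppose that $w\notin \mc{I}$. The target of $r_w$ has cohomology $\C^j$ in each of the degrees $0$ and $1$. If $j=0$, then $w$ contributes $1,2g,1$ for $k=0,1,2$. If $j\geq1$, then $r_w^0$ is injective and $r_w^1=0$, by Proposition \ref{prop:ext}(2). So $w$ contributes $2g+j-1$ for $k=1$ and $j+1$ for $k=2$. In both cases its contribution is $(xy)^p\varphi_j(y^{-1})$.\qed

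\subsection{The Fr\"olicher spectral sequence}
We prove the remaining assertions of Theorem \ref{mainthm}. By \cite[Theorems A and C]{DS1}, and the invariance of the topology of $M$ under deformation shown there, the Betti numbers of $M$ add up to $(2g+2)|W/W_P|$. Put
$$
\varepsilon(w)=\max(j(w)-1,0),\qquad\varepsilon=\sum_w\varepsilon(w).
$$
Since $\varphi_{j(w)}(1)=2g+2+2\varepsilon(w)$, the sum of the Hodge numbers exceeds the sum of the Betti numbers by $2\varepsilon$. So the spectral sequence degenerates at $E_1$ if and only if $\varepsilon=0$. To prove degeneration at $E_2$, it suffices to show that $d_1$ has total rank at least $\varepsilon$.

The map $d:\Omega^p_X\to\Omega_X^{p+1}$ induces a morphism between the triangles of Theorem \ref{thm:triangle}. On the first terms it gives $d_1$. By Stokes' theorem, on the third terms it is induced, up to sign, by $d:GC^{p+1}(\mc{I})\to GC^p(\mc{I})$. Since $\bigoplus_{w'}\operatorname{coker}r^\bullet_{w'}$ embeds in $H^\bullet(M,\Omega_M^{p+1})$, the rank of $d_1$ on $H^\bullet(M,\Omega^p_M)$ is at least the rank of the composite
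\begin{equation}\label{eq:d1}
\sH^\bullet(GC^p(\mc{I}))\lra\bigoplus_{w'}\sH^\bullet(K_{w'}(\mc{I}))\lra\bigoplus_{w'}\operatorname{coker}r^\bullet_{w'},
\end{equation}
where we keep only the summands with $w'\notin \mc{I}$ and $\ell(w')=p+1$.

The complex $\bigoplus_{w'}K_{w'}(\mc{I})$ has the basis $v_{w,i}$, where $w\in \mc{I}$, $\ell(w)=p$ and $i\in R(w)$. The map $d$ carries it isomorphically onto the sum of the subobjects $\bigoplus_{i\in R(w)}L_i\subset V_w$. So the image of the first map in (\ref{eq:d1}) is the sum, over these $w$ and over $k=1,2$, of the kernels of the connecting maps
$$
\bigoplus_{i\in R(w)}\sH^k(L_i)\lra\sH^{k+1}(L_0).
$$
For $k=1$ these kernels are the whole space, which maps onto $\bigoplus_{w'}\operatorname{coker}r^0_{w'}$. This contributes $\sum_{w'}\varepsilon(w')$ to the rank. For $k=2$ they have total dimension $\sum_w\varepsilon(w)$, and they map injectively because $r^1_{w'}=0$. Summing over $p$, we find that $d_1$ has rank at least $\varepsilon$.\qed

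\subsection{Application to complex deformations}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
The manifolds $M$ form a holomorphic family of compact complex manifolds over $\mc{A}$ \cite{DS2}. By Grauert's semicontinuity theorem, all Hodge numbers take their minimal values outside a proper closed analytic subset of $\mc{A}$. The Hitchin representations are smooth points of $\Hom(\Pi,G)$, and they form an open subset of its real locus. A Hitchin component is therefore not contained in a proper analytic subset of $\mc{A}$. So the minimal values are those of Theorem \ref{mainthm}.
\end{proof}

\begin{remark}
We do not know whether the exceptional set in Corollary \ref{cor:generic} is empty. Theorem \ref{thm:triangle}, Proposition \ref{prop:split} and the index computation in the proof of Theorem \ref{thm:verma} hold for all $B$-Anosov representations. The estimate (\ref{eq:gibbs}) does not, so the transfer operators of other weights may acquire the eigenvalue one far from the Hitchin component.
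\end{remark}

\end{document}
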